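\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title[Eigenvalues of Bratteli-Vershik stochastic machines]
{A short proof of the eigenvalue theorem for stochastic adding machines on Bratteli diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary: 37A30, 37F50; Secondary: 60J10, 47A10.}
\keywords{Stochastic adding machines, Bratteli diagrams, point spectrum, fibered Julia sets.}

\begin{document}

\begin{abstract}
Caprio, Messaoudi and Valle determined the eigenvalues of the stochastic adding machine of a stationary $2\times2$ Bratteli diagram. We prove their theorem in a few lines, with no system of numeration and no case analysis on the diagram. The same proof works for arbitrary ordered Bratteli diagrams. We also give short proofs of the link with Julia sets and of the related topological properties.
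\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $(g_k)_{k\geq1}$ be a sequence of polynomial maps of $\mathbb{C}^l$. Its fibered filled Julia set consists of the points $z$ for which the sequence $g_k\circ\cdots\circ g_1(z)$ stays bounded. For a constant sequence of maps, this is the usual filled Julia set.

Such sets appear in the spectral theory of Markov chains. Killeen and Taylor \cite{kt} considered the binary algorithm for $n\mapsto n+1$, and let each of its steps fail with probability $1-p$, the first failure ending the computation. They found that the transition operator of the resulting chain has a quadratic filled Julia set as its spectrum on $l^\infty$. Analogous machines were later studied for the Fibonacci numeration \cite{ms,am,cap}, for integer bases with varying probabilities \cite{msv}, and for Cantor systems of numeration \cite{mv,cmtv}.

Caprio, Messaoudi and Valle \cite{cmv} replaced the addition algorithm by the Vershik map of an ordered Bratteli diagram. Their main theorem \cite[Theorem 4.13]{cmv} concerns stationary $2\times2$ diagrams. It says that $\lambda$ is an eigenvalue on $l^\infty$ exactly when an explicit sequence $(u_n(\lambda))$, built from an orbit of polynomial maps of $\mathbb{C}^2$, is bounded. (We use the numbering of the arXiv version of \cite{cmv}.) Their proof, the only one we know of, first constructs a system of numeration and rewrites the operator in terms of it. It then computes the eigenvector by induction on $n$. The inductive step splits according to the length of the carry, the vanishing of an entry of the incidence matrix, the vertices visited and, in one case, the parity of the length of the carry.

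In this paper we prove the same theorem by giving a weight to each edge of the diagram. The number $u_n$ is the product of the weights of the edges that are smaller than an edge of the $n$-th path. When the carry passes through a vertex, the weights of all edges arriving there are exchanged for one random factor: the weight of the next edge if the next step succeeds, and $1$ if it fails. The polynomial recursion says exactly that this exchange preserves the mean. So $u$ satisfies the eigenvalue equation, and the shape of the transition matrix leaves room for no other solution, up to a scalar. The argument never looks at the incidence matrix.

The formula for $u_n$ is due to \cite{cmv}. The cancellation behind it is already present, for one vertex per level, in the term-by-term summation of Messaoudi, Sester and Valle \cite[Section 3]{msv}. Products over smaller edges are a multiplicative form of the prefix expansions of Dumont and Thomas \cite{dt}. Our contribution is to express the cancellation as one identity on edges, valid for every diagram. No result of these papers is used in the proofs.

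Sections \ref{sec:bratteli} and \ref{sec:machine} contain the definitions. The theorem is stated and proved in Section \ref{sec:eigen}. The rest of Section \ref{sec:spectrum}, which that proof does not need, treats Julia sets and topological properties. Section \ref{sec:general} extends the theorem to arbitrary diagrams.

\section{Bratteli diagrams}\label{sec:bratteli}

\subsection{Ordered diagrams}

The notions in this section are standard, see \cite{hps}. A \emph{Bratteli diagram} has nonempty finite sets of vertices $V(k)$, $k\geq0$, and of edges $E(k)$, $k\geq1$, with surjective \emph{source} and \emph{range} maps $s:E(k)\to V(k-1)$ and $r:E(k)\to V(k)$. The entry $(i,j)$ of the $k$-th \emph{incidence matrix} counts the edges of $E(k)$ with source $j$ and range $i$. The diagram is \emph{ordered} if the edges arriving at each vertex are linearly ordered. In particular, $f<e$ always implies $r(f)=r(e)$.

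A \emph{path} is a sequence $x=(e_j)_{j\geq1}$ with $e_j\in E(j)$ and $r(e_j)=s(e_{j+1})$. It is \emph{minimal} (\emph{maximal}) if all its edges are. Two paths are \emph{cofinal} if they differ at finitely many levels only.

Each vertex is reached from $V(0)$ by exactly one chain of minimal edges. We write $y_k(x)$ for the path obtained from $x$ by replacing $e_1,\ldots,e_k$ with the chain of minimal edges ending at $s(e_{k+1})$. Thus $y_0(x)=x$.

\subsection{The Vershik map}

Let $B$ be an ordered diagram and $x=(e_j)$ a path that is not maximal. Let $\zeta=\zeta(x)$ be the first level at which $e_\zeta$ is not maximal. The path $V_B(x)$ is obtained by replacing $e_\zeta$ with the next larger edge, and $e_1,\ldots,e_{\zeta-1}$ with the chain of minimal edges ending at the source of the new edge.

Fix a minimal path $x_0$ that is not cofinal with a maximal path, and let $X$ be the set of paths cofinal with $x_0$. Order $X$ linearly by comparing edges at the last level where two paths differ. Directly from the definitions, $x_0$ is the least element, $V_B(x)$ is the least element greater than $x$, and $y_k(x)\leq x$. The paths that agree with $x_0$ beyond level $k$ form a finite set $X_k$, which is an initial segment of $X$ because the edges of $x_0$ are minimal. As $X=\bigcup_k X_k$, we get
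\[
X=\{x_0<x_1<x_2<\cdots\},\qquad x_{n+1}=V_B(x_n).
\]
We identify a function $z$ on $X$ with the sequence $z_n=z(x_n)$.

\section{The Bratteli-Vershik stochastic machine}\label{sec:machine}

Until Section \ref{sec:general}, assume that every vertex outside $V(0)$ receives at least two edges. This is Hypothesis A of \cite{cmv}. Fix numbers $p_k\in(0,1]$, $k\geq1$.

\begin{Definition}[\cite{cmv}]
The \emph{Bratteli-Vershik stochastic adding machine} is the Markov chain on $X$ that moves from $x$ to $y_k(x)$ with probability $p_1\cdots p_k(1-p_{k+1})$, for $0\leq k<\zeta(x)$, and to $V_B(x)$ with probability $p_1\cdots p_{\zeta(x)}$.
\end{Definition}

Its transition operator is therefore
\begin{equation}\label{eq:S}
(Sz)(x)=\sum_{k=0}^{\zeta-1}p_1\cdots p_k(1-p_{k+1})\,z(y_k(x))+p_1\cdots p_\zeta\, z(V_B(x)).
\end{equation}
This formula makes sense for every $z:X\to\mathbb{C}$, and it defines a bounded operator on $l^\infty$. We write $\sigma_{pt}(S)$ and $\sigma_a(S)$ for the point spectrum and the approximate point spectrum on $l^\infty$. Since $y_k(x)\leq x$, the matrix of $S$ satisfies
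\begin{equation}\label{eq:shape}
S_{n,n+1}>0\qquad\text{and}\qquad S_{n,m}=0\ \text{ for } m>n+1 .
\end{equation}

\section{Stationary $2\times2$ diagrams}\label{sec:spectrum}

We now take the setting of \cite[Section 4]{cmv}. Each level has vertices $1$ and $2$, and every incidence matrix is
\[
M=\begin{pmatrix}a&b\\ c&d\end{pmatrix},\qquad abc>0,\quad c+d>1 .
\]
At each vertex, the edges with source $1$ come before those with source $2$. The path $x_0$ takes the least edge from $1$ to $1$ at every level. None of its edges is maximal, since $a+b\geq2$.

\subsection{The point spectrum}\label{sec:eigen}

For $\lambda\in\mathbb{C}$, put $\alpha_0=\beta_0=(\lambda-(1-p_1))/p_1$ and, for $k\geq1$,
\begin{equation}\label{eq:rec}
\alpha_k=\frac{\alpha_{k-1}^a\beta_{k-1}^b-(1-p_{k+1})}{p_{k+1}},\qquad
\beta_k=\frac{\alpha_{k-1}^c\beta_{k-1}^d-(1-p_{k+1})}{p_{k+1}} .
\end{equation}
For an edge $e$, let $\delta(e)$ and $\gamma(e)$ count the edges $f<e$ with source $1$ and with source $2$, respectively. If $x_n=(e_j)_{j\geq1}$, set
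\begin{equation}\label{eq:un}
u_n(\lambda)=\prod_{j\geq1}\alpha_{j-1}^{\delta(e_j)}\beta_{j-1}^{\gamma(e_j)},
\end{equation}
where $0^0=1$. All but finitely many factors equal $1$, and $u_0=1$.

\begin{Theorem}[{\cite[Theorem 4.13]{cmv}}]\label{thm:main}
We have
\[
\sigma_{pt}(S)=\{\lambda\in\mathbb{C}:(u_n(\lambda))_{n\geq1}\text{ is bounded}\},
\]
and the eigenspace of each eigenvalue $\lambda$ is spanned by $u=(u_n(\lambda))_{n\geq0}$.
\end{Theorem}

\begin{Remark}
In \cite{cmv}, $\alpha_k$ and $\beta_k$ are written $u_{F_k}$ and $w_{F_k}$. If exactly $m$ edges are smaller than $e$, then $\delta(e)$ is $\min(m,a)$ when $r(e)=1$ and $\min(m,c)$ when $r(e)=2$, and $\gamma(e)=m-\delta(e)$. So the exponents in \eqref{eq:un} are the digits $\delta_j,\gamma_j$ of \cite[Definition 4.5]{cmv}.
\end{Remark}

Give each edge $e\in E(k)$ the \emph{weight} $t(e)=\alpha_{k-1}$ if $s(e)=1$, and $t(e)=\beta_{k-1}$ if $s(e)=2$. In this notation, the definition of $\alpha_k$ and $\beta_k$ reads
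\begin{equation}\label{eq:t}
1-p_k+p_k\,t(e)=
\begin{cases}
\lambda, & e\in E(k),\ k=1,\\[2pt]
\prod_{f:\,r(f)=s(e)}t(f), & e\in E(k),\ k\geq2,
\end{cases}
\end{equation}
and \eqref{eq:un} reads
\begin{equation}\label{eq:u}
u(x)=\prod_{j\geq1}\ \prod_{f<e_j}t(f),\qquad x=(e_j)_{j\geq1}\in X .
\end{equation}
The proof of Theorem \ref{thm:main} rests on the following lemma.

\begin{Lemma}\label{lem:key}
For every $\lambda\in\mathbb{C}$, the function $u$ satisfies $Su=\lambda u$.
\end{Lemma}

\begin{proof}
Fix $x=(e_j)\in X$, and write $\zeta=\zeta(x)$ and $y_k=y_k(x)$. Put $T_0=\lambda u(x)$ and $T_k=t(e_k)\,u(y_{k-1})$ for $1\leq k\leq\zeta$. A minimal edge contributes an empty product to \eqref{eq:u}, so
\[
T_k=\Big(\prod_{f\leq e_k}t(f)\Big)\,u(y_k),\qquad 1\leq k\leq\zeta .
\]
For $k=\zeta$, the edges $f\leq e_\zeta$ are those smaller than the successor of $e_\zeta$. Hence $T_\zeta=u(V_B(x))$. For $1\leq k<\zeta$, the edge $e_k$ is maximal, so the product runs over all edges with range $s(e_{k+1})$. Then \eqref{eq:t}, applied to $e_{k+1}$, gives
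\begin{equation}\label{eq:step}
T_k=(1-p_{k+1})\,u(y_k)+p_{k+1}T_{k+1}.
\end{equation}
The first line of \eqref{eq:t} gives the same identity for $k=0$. Substituting \eqref{eq:step} for $k=0,\ldots,\zeta-1$ in turn, we obtain
\[
\lambda u(x)=T_0=\sum_{k=0}^{\zeta-1}p_1\cdots p_k(1-p_{k+1})\,u(y_k)+p_1\cdots p_\zeta\,T_\zeta=(Su)(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:shape}, row $n$ of the equation $Sz=\lambda z$ determines $z_{n+1}$ from $z_0,\ldots,z_n$. A solution is thus determined by $z_0$. By Lemma \ref{lem:key} and $u_0=1$, the solutions are exactly the multiples of $u$. So there is a nonzero bounded solution if and only if $u$ is bounded.
\end{proof}

\begin{Remark}
The numeration formula \cite[Proposition 4.7]{cmv}, an ingredient of the original proof, is now a consequence. By \eqref{eq:shape} and Lemma \ref{lem:key}, $u_n$ is a polynomial of degree $n$ in $\lambda$. Taking degrees in \eqref{eq:un} gives $n=\sum_j\big(\delta(e_j)F_{j-1}+\gamma(e_j)G_{j-1}\big)$, where $F_k=\deg\alpha_k$ and $G_k=\deg\beta_k$ are the row sums of $M^k$.
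\end{Remark}

\subsection{Relation with Julia sets}

Let
\[
\mathcal{F}=\{\lambda:(\alpha_k)_{k}\text{ is bounded}\},\qquad
\mathcal{E}=\{\lambda:(\alpha_k,\beta_k)_{k}\text{ is bounded}\}.
\]
Write \eqref{eq:rec} as $(\alpha_k,\beta_k)=g_k(\alpha_{k-1},\beta_{k-1})$. In the affine coordinate $\alpha_0$, the set $\mathcal{E}$ is then the diagonal slice of the fibered filled Julia set of $(g_k)$ in $\mathbb{C}^2$. Put $D=bc-ad$, $P_k=\alpha_{k-1}^a\beta_{k-1}^b$ and $Q_k=\alpha_{k-1}^c\beta_{k-1}^d$. When $D\geq0$, comparing exponents gives, as in \cite{cmv},
\begin{equation}\label{eq:PQ}
P_k^c=Q_k^a\,\beta_{k-1}^D,\qquad Q_k^b=P_k^d\,\alpha_{k-1}^D .
\end{equation}

The inclusions below are \cite[Proposition 4.16]{cmv}, and we use the truncated vectors of that paper. The last assertion is \cite[Proposition 4.17]{cmv}, where no condition on $\inf p_k$ is stated. We need that condition to pass from $Q_k$ to $\beta_k$.

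\begin{Proposition}
We have $\sigma_{pt}(S)\subset\mathcal{F}\subset\sigma_a(S)$. If $\det M\leq0$ and $\inf_k p_k>0$, then $\mathcal{F}=\mathcal{E}$.
\end{Proposition}

\begin{proof}
Let $N=\#X_k$. The only edge of $x_N=V_B(x_{N-1})$ that is not minimal is the second edge arriving at $1\in V(k+1)$. Thus $u_N=\alpha_k$, and Theorem \ref{thm:main} gives $\sigma_{pt}(S)\subset\mathcal{F}$.

Let $\lambda\in\mathcal{F}\setminus\sigma_{pt}(S)$, and let $z^{(k)}$ equal $u$ on $X_k$ and $0$ elsewhere. By Lemma \ref{lem:key}, entry $n$ of $(S-\lambda)z^{(k)}$ vanishes for $n<N-1$ and has modulus at most $|\alpha_k|$ for $n=N-1$. Let $n\geq N$. If $y_j(x_n)\in X_k$, then $j>k$, so all edges of $y_j(x_n)$ are minimal and $y_j(x_n)=x_0$. Entry $n$ therefore equals $S_{n,0}\leq1$. Hence $\|(S-\lambda)z^{(k)}\|_\infty$ stays bounded while $\|z^{(k)}\|_\infty\to\infty$, and $\lambda\in\sigma_a(S)$.

Finally, if $D\geq0$ and $(\alpha_k)$ is bounded, then $(P_k)$ is bounded by \eqref{eq:rec} and $(Q_k)$ is bounded by \eqref{eq:PQ}. So $(\beta_k)$ is bounded when $\inf_k p_k>0$.
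\end{proof}

\subsection{Topological properties of $\mathcal{E}$}

Here $p_k=p\in(0,1)$ for all $k$. For $\det M<0$, the next result is \cite[Theorem 4.25]{cmv}.

\begin{Theorem}\label{thm:top}
Suppose that $\det M\leq0$ and $(\det M)^2<bc$. Then:
\begin{enumerate}
\item $\mathbb{C}\setminus\mathcal{E}$ is connected;
\item $\mathcal{E}$ is disconnected if $p<1/2$.
\end{enumerate}
\end{Theorem}

Put $h(z)=(z-1+p)/p$, so that $\alpha_k=h(P_k)$ and $\beta_k=h(Q_k)$, and let $\mu_k=\min(|\alpha_k|,|\beta_k|)$. If $|z|>1$, then $|h(z)|\geq|z|$. Both row sums of $M$ are at least $2$, so
\begin{equation}\label{eq:escape}
\mu_k>1\quad\Longrightarrow\quad\mu_{k+1}\geq\mu_k^2 .
\end{equation}
The following lemma condenses the estimate in \cite[Lemma 4.26]{cmv}.

\begin{Lemma}\label{lem:R}
Under the hypotheses of Theorem \ref{thm:top}, there is $R>0$ such that
\[
\mathcal{E}=\{\lambda:\mu_k\leq1\text{ for all }k\}=\{\lambda:|\alpha_k|,|\beta_k|\leq R\text{ for all }k\}.
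\]
\end{Lemma}

\begin{proof}
By \eqref{eq:escape}, it suffices to bound $\alpha_k$ and $\beta_k$ uniformly when $\mu_k\leq1$ for all $k$. Let $k\geq1$. If $|\alpha_k|>1$, then $|\beta_k|\leq1$, so $|Q_k|\leq1$, and $|P_k|^c\leq|\beta_{k-1}|^D$ by \eqref{eq:PQ}. Likewise $|\beta_k|>1$ implies $|Q_k|^b\leq|\alpha_{k-1}|^D$. With $L=\log(2/p)$, it follows that
\[
\log^+|\alpha_k|\leq L+\tfrac{D}{c}\log^+|\beta_{k-1}|,\qquad
\log^+|\beta_k|\leq L+\tfrac{D}{b}\log^+|\alpha_{k-1}| .
\]
So $H_k=\max\big(\sqrt{c}\,\log^+|\alpha_k|,\sqrt{b}\,\log^+|\beta_k|\big)$ satisfies $H_0=0$ and $H_k\leq L\sqrt{b+c}+(D/\sqrt{bc})H_{k-1}$. Since $D<\sqrt{bc}$, this bounds $H_k$ independently of $k$ and $\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:top}]
(1) By Lemma \ref{lem:R}, $\mathcal{E}$ is compact. A bounded component of its complement would have its boundary in $\mathcal{E}$. The maximum principle would give $|\alpha_k|,|\beta_k|\leq R$ on that component for all $k$, so the component would lie in $\mathcal{E}$. Hence there is none.

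(2) We work in the coordinate $z=\alpha_0$. Let $2\leq m\leq m'$ be the row sums of $M$, so that $\alpha_1,\beta_1$ are $h(z^m),h(z^{m'})$ in some order. For $\theta\in[\frac{\pi}{2m},\frac{\pi}{m}]$ we have $\cos m\theta\leq0$, while $m'\theta$ ranges over an interval $[\tau,2\tau]$ with $\tau\geq\pi/2$. Such an interval contains a point with nonpositive cosine: take $\tau$ itself if $\tau\leq3\pi/2$, and otherwise note that the length exceeds $\pi$. So we may fix $\theta\in(0,\pi/2]$ with $\cos m\theta\leq0$ and $\cos m'\theta\leq0$.

On the rays $z=\rho e^{\pm i\theta}$, $\rho\geq0$, the real parts of $\alpha_1$ and $\beta_1$ are at most $-(1-p)/p<-1$. These rays therefore miss $\mathcal{E}$. The point $z=1$ lies between them and belongs to $\mathcal{E}$. If $\mathcal{E}$ were connected, it would thus be contained in $\{\operatorname{Re}z>0\}$.

By Lemma \ref{lem:R} and \eqref{eq:escape}, the increasing open sets $\{\mu_k>1\}$ would then cover $\{\operatorname{Re}z\leq0\}$. The first of them is $\{|z|>1\}$, so by compactness a single one, with $k\geq1$, would contain this half-plane. All zeros of $\alpha_k$ would have positive real part. But these zeros sum to $0$. Indeed, $\alpha_1$ and $\beta_1$ are polynomials in $z$ of degree at least $2$ whose second highest coefficient vanishes, and this property is preserved by products and by applying $h$. This contradiction proves (2).
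\end{proof}

\section{Generalization}\label{sec:general}

Let $B$ be any ordered Bratteli diagram, with $x_0$ and $X$ as in Section \ref{sec:bratteli}. We no longer assume Hypothesis A, and we give each edge $e$ its own probability $p(e)\in(0,1]$. Define $(Sz)(x)$, for $x=(e_j)$, by \eqref{eq:S} with $p(e_j)$ in place of $p_j$.

This includes the machines of \cite[Definitions 3.1 and 3.2]{cmv}, with or without Hypothesis A. For these, take $p(e)=p_k$ on $E(k)$, except that $p(e)=1$ when $e$ is the only edge arriving at its range. Such an edge is minimal, so resetting it does not change the path.

For $\lambda\in\mathbb{C}$, define the weights level by level by
\[
1-p(e)+p(e)\,t(e)=
\begin{cases}
\lambda, & e\in E(1),\\[2pt]
\prod_{f:\,r(f)=s(e)}t(f), & \text{otherwise},
\end{cases}
\]
and define $u$ by \eqref{eq:u}.

\begin{Theorem}\label{thm:general}
The solutions of $Sz=\lambda z$ are the multiples of $u$. In particular, $\lambda\in\sigma_{pt}(S)$ if and only if $u$ is bounded.
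\end{Theorem}

\begin{proof}
The proof of Lemma \ref{lem:key} uses only \eqref{eq:S}, \eqref{eq:t} and \eqref{eq:u}. With $p(e_j)$ in place of $p_j$, it gives $Su=\lambda u$ word for word. Since \eqref{eq:shape} still holds and $u_0=1$, every solution $z$ equals $z_0u$.
\end{proof}

For nonstationary $2\times2$ diagrams, this is the eigenvalue formula stated without proof in \cite[Section 5]{cmv}.

\end{document}
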